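# A short proof of the Barnea–Harpaz–Horel comparison theorem for pro-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea, Harpaz and Horel proved that $\mathrm{Pro}(C)_\infty\simeq\mathrm{Pro}(C_\infty)$ whenever a weak fibration category $C$ induces a model structure on $\mathrm{Pro}(C)$. We give a short proof under the same hypotheses. The central mapping-space computation of the original proof is replaced by a formal lemma on Kan extensions. We use no model for the mapping spaces of $C_\infty$, only the universal property of localization.

## 1. The theorem

For a category $B$ with weak equivalences, $B_\infty$ denotes its ∞-categorical localization.

A *weak fibration category* is a category $C$ with finite limits and two subcategories $W$ and $\mathrm{Fib}$, both containing the isomorphisms, such that:

- $W$ has the two-out-of-three property;
- $\mathrm{Fib}$ and $\mathrm{Fib}\cap W$ are stable under base change;
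- every map factors as a map in $W$ followed by a map in $\mathrm{Fib}$.

Let $\iota\colon C\to\mathrm{Pro}(C)$ be the inclusion. A *level map* is a map of pro-objects given by a natural transformation over a common indexing category. Following [BHH, §4.1], a model structure on $\mathrm{Pro}(C)$ is *induced* from $C$ if the following hold.

- **(I1)** The cofibrations are the maps with the left lifting property against $\mathrm{Fib}\cap W$.
- **(I2)** The trivial cofibrations are the maps with the left lifting property against $\mathrm{Fib}$.
- **(I3)** After a coinitial reindexing, every level map is a composite $hg$ of level maps, where $g$ is a cofibration and $h$ is a trivial fibration that lies levelwise in $\mathrm{Fib}\cap W$.

Let $\mathcal S$ be the ∞-category of spaces. For an ∞-category $D$, put $\mathcal S^D=\mathrm{Fun}(D,\mathcal S)$ and $h^d=\mathrm{Map}_D(d,-)$. Then $\mathrm{Pro}(D)\subseteq(\mathcal S^D)^{\mathrm{op}}$ is the full subcategory of functors that are small filtered colimits of corepresentables $h^d$.

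**Theorem** ([BHH, Theorem 5.2.1]). *Let $C$ be a weak fibration category such that the induced model structure on $\mathrm{Pro}(C)$ exists. Then $\iota$ preserves weak equivalences, and $x\mapsto \mathrm{Map}(x,\iota_\infty(-))$ defines an equivalence*
$$F\colon \mathrm{Pro}(C)_\infty\xrightarrow{\ \simeq\ }\mathrm{Pro}(C_\infty).$$

As in [BHH], $C$ need not be small or simplicial, and factorizations need not be functorial. We do not assume that every weak equivalence of $\mathrm{Pro}(C)$ is isomorphic to a levelwise one.

### Previous work

Induced model structures were constructed by Edwards–Hastings [EH], Isaksen [I] and Barnea–Schlank [BS]. The only proof of the theorem in this generality that I know is that of [BHH]. Its core is the formula
$$\mathrm{Map}_{\mathrm{Pro}(C)_\infty}(\{X_i\},c)\simeq\operatorname*{colim}_i \mathrm{Map}_{C_\infty}(X_i,c)\qquad(c\in C).\tag{1}$$
To prove it, the authors first reduce to fibrant objects, by a theorem of Cisinski proved using the Rezk nerve. They then describe the mapping spaces of the hammock localizations as nerves of categories of fractions [C1]. Finally they compare these categories using Thomason's theorem and a cofinality argument.

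Blom and Moerdijk [BM] prove an analogous theorem for small simplicial categories with finite cotensors, where the enrichment supplies the mapping spaces. Cisinski's book [C2, Chapter 7] contains general rectification and approximation theorems, built on a calculus of fractions, that could replace parts of the argument of [BHH]. Shorter treatments of mapping spaces in localizations have been given by Arakawa–Carranza–Kapulkin [ACK] and Arakawa–Cnossen [AC]. None of these results is used here.

### What is new

The new observation is that **formula (1) holds for formal reasons as soon as its right-hand side is invariant under weak equivalences of pro-objects** (Lemma 1). That invariance follows from the retract argument. The same lemma also gives the one fact about homotopy limits that we need.

| Step | In [BHH] | Here |
|---|---|---|
| Formula (1) | Rezk nerve, hammocks, fractions, Thomason's theorem, cofinality (§§2.2–2.4, 5.1) | Lemma 1 |
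| Reedy limits are ∞-categorical limits | Fractions, special cosimplicial resolutions, Thomason's theorem (§2.5) | Lemma 1 and cosimplicial resolutions |
| Essential surjectivity | Completeness of localizations of model categories (§§2.3–2.5) | One induction over a poset |

The statements of the auxiliary Lemmas 2–4 are known. We credit them where they occur and prove them in full, so the proof depends only on the textbook facts in §2.

## 2. Conventions and standard facts

Fix two universes. "Small" refers to the first. Categories are locally small and belong to the second, and $\mathcal S$ consists of the spaces in the second.

For a functor $u\colon D\to D'$, restriction $u^*\colon\mathcal S^{D'}\to\mathcal S^D$ has adjoints $u_!\dashv u^*\dashv u_*$, and $u_!h^d\simeq h^{ud}$ naturally in $d$ [L, §4.3.3, 5.2.6.3]. If $u$ is a localization, then by definition $u^*$ is fully faithful, and its essential image consists of the functors inverting the weak equivalences. In that case $u_!u^*\simeq\mathrm{id}$.

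Posets are small, and have an arrow $a\to b$ when $a\ge b$. A poset $A$ is *cofinite* if each $A_{<a}$ is finite.

**(S1) Indexing.** Every small cofiltered ∞-category receives a coinitial functor from a directed poset [L, 5.3.1.16]. The poset may be taken cofinite: replace it by the poset of its finite subsets having a greatest element, and send each subset to that element.

**(S2) Ordinary pro-objects** [AM, Appendix]. Every map in $\mathrm{Pro}(C)$ is isomorphic to a level map, which by (S1) may be indexed by a cofinite directed poset. The functor $\iota$ is fully faithful and preserves finite limits, and $\{X_i\}=\lim_i\iota X_i$. For $c\in C$, the functor $\mathrm{Hom}(-,\iota c)$ takes small cofiltered limits to filtered colimits.

**(S3) Reedy diagrams** [H, Chapter 15]. Let $M$ be a model category and $A$ a cofinite poset. In the Reedy model structure on $M^A$, weak equivalences and cofibrations are levelwise. A map $Z\to Y$ is a fibration when all the maps
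$$Z_a\to Y_a\times_{\lim_{b<a}Y_b}\lim_{b<a}Z_b$$
are fibrations. The functor $\lim\colon M^A\to M$ is right Quillen. Reedy fibrations, both here and for cosimplicial objects, are levelwise fibrations. The limit of a Reedy fibrant $A$-diagram of simplicial sets is its limit in $\mathcal S$ [L, 4.2.4.1].

**(S4) Cosimplicial objects** [H, Chapter 16]. If $X^\bullet\to X$ is a Reedy cofibrant replacement of a constant cosimplicial object, then $\mathrm{Hom}(X^\bullet,-)\colon M\to\mathrm{sSet}$ is right Quillen.

If $U^\bullet\to V^\bullet$ is a Reedy trivial cofibration and $Z$ is fibrant, then $\mathrm{Hom}(V^\bullet,Z)\to\mathrm{Hom}(U^\bullet,Z)$ is a trivial Kan fibration. Indeed, lifting against $\partial\Delta^n\subset\Delta^n$ means extending a map to $Z$ along the $n$th relative latching map.

**(S5) Spaces.** A simplicial set $K$, viewed in $\mathcal S$, is naturally $\operatorname{colim}_{\Delta^{\mathrm{op}}}K_n$. The inclusion $\mathrm{Set}\to\mathcal S$ preserves filtered colimits.

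**(S6) The homotopy category** [Q, §I.1]. Every morphism of $\mathrm{Ho}(M_\infty)=\mathrm{Ho}(M)$ from a cofibrant object to a fibrant object is represented by a map of $M$.

None of these facts requires functorial factorizations.

## 3. The restriction lemma

Let $j\colon B\to M$ be a fully faithful functor between categories with weak equivalences, and suppose that $j$ preserves weak equivalences. Write $\beta\colon B\to B_\infty$ and $\lambda\colon M\to M_\infty$ for the localizations, so that $\lambda j\simeq j_\infty\beta$. Define
$$T\colon M^{\mathrm{op}}\to\mathcal S^{B_\infty},\qquad TX=\beta_!\,j^*h^X .$$
Since $j$ is fully faithful, $T(jb)\simeq h^{\beta b}$ naturally in $b\in B$.

**Lemma 1.** *If $T$ inverts the weak equivalences of $M$, then*
$$TX\simeq \mathrm{Map}_{M_\infty}(\lambda X,j_\infty(-))$$
*naturally in $X$, and $j_\infty$ is fully faithful.*

*Proof.* Apply $\beta_!j^*$ to the unit $\eta\colon h^X\to\lambda^*h^{\lambda X}$. This gives a natural map
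$$\theta_X\colon TX\longrightarrow\beta_!j^*\lambda^*h^{\lambda X}\simeq\beta_!\beta^*j_\infty^*h^{\lambda X}\simeq j_\infty^*h^{\lambda X}.$$
Let $G\in\mathcal S^{B_\infty}$ and put $R=j_*\beta^*G$. By adjunction, $\mathrm{Map}(\theta_X,G)$ identifies with $\mathrm{Map}(\eta,R)$.

Also by adjunction, $R(Y)\simeq\mathrm{Map}(h^Y,R)\simeq\mathrm{Map}(TY,G)$. So $R$ inverts weak equivalences, and $R\simeq\lambda^*R'$ for some $R'$. Since $\lambda^*$ is fully faithful, the Yoneda lemma identifies $\mathrm{Map}(\eta,R)$ with the identity of $R'(\lambda X)$. As $G$ was arbitrary, $\theta_X$ is an equivalence.

Finally, $\theta_{jb}\colon h^{\beta b}\to j_\infty^*h^{j_\infty\beta b}$ sends the identity to the identity. It is therefore the map induced by $j_\infty$ on mapping spaces, so $j_\infty$ is fully faithful. ∎

This is a Beck–Chevalley argument. Kan extension along a localization is used in a related way in [C2, §7.2] and [ACK, Theorem 2.2], which compute mapping spaces from a resolution. Lemma 1 requires no resolution.

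## 4. Diagrams over cofinite posets

In this section $M$ is any model category, $\lambda\colon M\to M_\infty$ is its localization, and $A$ is a cofinite poset.

The next lemma (cf. [BHH, §2.5]) follows at once from the classical Dwyer–Kan formula [DK], which is (2) below. The first two paragraphs of the proof rederive that formula from Lemma 1, with the naturality we need. The second follows [ACK].

**Lemma 2.** *The functor $\lambda$ preserves the limit of every Reedy fibrant diagram $Y\colon A\to M$.*

*Proof.* Let $j\colon B\to M$ be the inclusion of the fibrant objects. We check that the associated functor $T$ inverts weak equivalences. It inverts those between fibrant objects, because $T(jb)\simeq h^{\beta b}$. By two-out-of-three it suffices to treat a weak equivalence $w\colon X\to Z$ with $Z$ fibrant. Factor $w$, as a map of constant cosimplicial objects, into a Reedy trivial cofibration $X\to V^\bullet$ and a Reedy fibration $V^\bullet\to Z$. Then $Tw$ is the composite
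$$TZ\simeq\operatorname*{colim}_{\Delta^{\mathrm{op}}}TZ\longrightarrow\operatorname*{colim}_{[n]\in\Delta^{\mathrm{op}}}TV^n\longrightarrow TX .$$
The first arrow is an equivalence because each $V^n\to Z$ is a weak equivalence between fibrant objects. The second is an equivalence because $\operatorname{colim}_n j^*h^{V^n}\simeq j^*h^X$ by (S4) and (S5), and $\beta_!$ preserves colimits. So Lemma 1 applies.

Now let $X\in M$ and choose $X^\bullet\to X$ as in (S4). The functor $H=\mathrm{Hom}(X^\bullet,j(-))\simeq\operatorname{colim}_n j^*h^{X^n}$ inverts weak equivalences by Ken Brown's lemma. Hence
$$H\simeq\beta^*\beta_!H\simeq\beta^*\operatorname*{colim}_n TX^n\simeq\beta^*TX.$$
By Lemma 1, this is an equivalence
$$\mathrm{Hom}(X^\bullet,Z)\simeq\mathrm{Map}_{M_\infty}(\lambda X,\lambda Z),\quad\text{natural in fibrant }Z.\tag{2}$$

The limit cone of $Y$ consists of fibrant objects. The right Quillen functor $\mathrm{Hom}(X^\bullet,-)$ sends it to the limit cone of a Reedy fibrant diagram of simplicial sets, which is a limit cone in $\mathcal S$ by (S3). Since every object of $M_\infty$ is equivalent to some $\lambda X$, the lemma follows from (2). ∎

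The next lemma is an elementary case of rectification. Compare [C2, §7.9] and the appendix of [BM].

**Lemma 3.** *Every diagram $D\colon A\to M_\infty$ is equivalent to $\lambda Y$ for some Reedy fibrant $Y\colon A\to M$.*

*Proof.* We construct $Y$ and an equivalence $e\colon D\to\lambda Y$ compatibly on the subposets $A_{\le a}$, by induction on the cardinality of $A_{<a}$. These pieces glue, because every simplex of the nerve of $A$ has a greatest vertex.

Suppose $Y$ and $e$ are given on $K=A_{<a}$, and note that $A_{\le a}=K^{\triangleleft}$. The object $L=\lim_KY$ is fibrant, and $\lambda L$ is the limit of $\lambda Y|_K$ by Lemma 2. Consider the isofibration
$$r\colon\mathrm{Fun}(K^\triangleleft,M_\infty)\to\mathrm{Fun}(K,M_\infty).$$
Its fibre over $\lambda Y|_K$ is the ∞-category of cones on that diagram, and so is equivalent to $(M_\infty)_{/\lambda L}$.

Lift $e|_K$ to an equivalence from $D|_{K^\triangleleft}$ to an object $u$ of this fibre. By (S6), $u$ is equivalent in the fibre to $\lambda p$ for some map $p\colon Y_a\to L$ of $M$. After factoring $p$, we may assume that it is a fibration. Then $p$ extends $Y$ to a Reedy fibrant diagram on $K^\triangleleft$, and we have equivalences
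$$D|_{K^\triangleleft}\to u\to\lambda Y|_{K^\triangleleft}$$
lying over $e|_K$ and the identity. Since $r$ is an inner fibration, they have a composite lying exactly over $e|_K$. This composite extends $e$. ∎

## 5. Weak equivalences of pro-objects

From now on $M=\mathrm{Pro}(C)$, with the induced model structure.

We first recall the Reedy factorization. Let $X\to Y$ be a map in $C^A$, with $A$ cofinite and directed. Define $Z_a$ inductively by factoring
$$X_a\xrightarrow{\ \in W\ }Z_a\xrightarrow{\ \in\mathrm{Fib}\ }Y_a\times_{\lim_{b<a}Y_b}\lim_{b<a}Z_b .\tag{3}$$
This gives maps $X\to Z\to Y$ in $C^A$, the first levelwise in $W$. The functor $\iota$ preserves finite limits, and by (I2) it sends $\mathrm{Fib}$ to fibrations. Thus $\iota Z\to\iota Y$ is a Reedy fibration in $M^A$. Its limit, which is the map of pro-objects $Z\to Y$, is therefore a fibration in $M$.

The arguments in the next lemma come from [BS, Proposition 4.17] and [BHH, §4.3].

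**Lemma 4.**

*(a) Every level map lying levelwise in $W$ is a weak equivalence of $M$.*

*(b) A functor from $M$ to an ∞-category that inverts these level maps inverts all weak equivalences.*

*Proof.* (a) By (I3) and two-out-of-three in $W$, it suffices to treat a cofibration $g\colon X\to Y$ lying levelwise in $W$. By (I2), we must solve every lifting problem of $g$ against a map $c\to d$ in $\mathrm{Fib}$.

Such a problem comes from a commutative square at some level $i$, that is, from a map $X_i\to Y_i\times_dc$ over $Y_i$. Factor this map as
$$X_i\xrightarrow{\ \in W\ }z\xrightarrow{\ \in\mathrm{Fib}\ }Y_i\times_dc.$$
The composite $z\to Y_i$ is in $\mathrm{Fib}$, and it is in $W$ by two-out-of-three. By (I1), the projection $Y\to Y_i$ lifts to a map $Y\to z$ extending $X\to X_i\to z$. The composite $Y\to z\to c$ solves the problem.

(b) Every weak equivalence is a composite of a trivial cofibration and a trivial fibration. By (S2), each of these is isomorphic to a level map over a cofinite directed poset. Factor the trivial cofibration using (3). It lifts against the second factor, so it is a retract of the first. Factor the trivial fibration using (I3). The first factor lifts against it, so it is a retract of the second. Thus both are retracts of maps lying levelwise in $W$, and a retract of an equivalence is an equivalence. ∎

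## 6. Proof of the theorem

By Lemma 4(a), $\iota$ preserves weak equivalences. Let $\gamma\colon C\to C_\infty$ be the localization. Put $E=(\mathcal S^{C_\infty})^{\mathrm{op}}$, and regard $F$ as a functor $M_\infty\to E$.

**Step 1: identification of $F$.** Take $j=\iota$ in §3, so that $TX=\gamma_!\iota^*h^X$. By (S2) and (S5), and because $\gamma_!$ preserves colimits, $T$ takes small cofiltered limits in $M$ to colimits. In particular,
$$T\{X_i\}\simeq\operatorname*{colim}_i h^{\gamma X_i},$$
naturally for level maps. So $T$ inverts the maps lying levelwise in $W$, and by Lemma 4(b) it inverts all weak equivalences.

Lemma 1 now gives $F\lambda\simeq T^{\mathrm{op}}$, which is formula (1), and shows that $\iota_\infty$ is fully faithful. Hence $F$ takes values in $\mathrm{Pro}(C_\infty)$, and:

- **(i)** $F\lambda\colon M\to E$ preserves small cofiltered limits;
- **(ii)** $F\iota_\infty$ is canonically the Yoneda embedding $c\mapsto h^c$.

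**Step 2: $F$ is fully faithful.** Call $y\in M_\infty$ *good* if $\mathrm{Map}(x,y)\to\mathrm{Map}_E(Fx,Fy)$ is an equivalence for every $x$. Each $\iota_\infty c$ is good. Indeed, by (ii) and the Yoneda lemma, evaluation at the identity is an equivalence
$$\mathrm{Map}_E(Fx,F\iota_\infty c)\simeq(Fx)(c)=\mathrm{Map}(x,\iota_\infty c),$$
and it is inverse to the map induced by $F$.

Now let $Y\in M$, indexed without loss of generality by a cofinite directed poset. Apply (3) to $Y\to *$. By Lemma 4(a), this gives a weak equivalence $Y\to Z$ with $a\mapsto\iota Z_a$ Reedy fibrant. By Lemma 2, $\lambda Z$ is the limit of the good objects $\lambda\iota Z_a$. By (i), $F$ preserves this limit. Hence $\lambda Y\simeq\lambda Z$ is good.

**Step 3: the essential image is $\mathrm{Pro}(C_\infty)$.** By (S1), any object of $\mathrm{Pro}(C_\infty)$ is a limit $\lim_a h^{D_a}$ in $E$, for some diagram $D\colon A\to C_\infty$ over a cofinite directed poset. Lemma 3 provides $Y\colon A\to M$ with $\lambda Y\simeq\iota_\infty D$. By (i) and (ii),
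$$F\lambda\bigl(\lim_aY_a\bigr)\simeq\lim_aF\lambda Y_a\simeq\lim_aF\iota_\infty D_a\simeq\lim_ah^{D_a}.$$
This proves the theorem. ∎

**Remark (size and definitions).** By (2), $M_\infty$ is locally small, and hence so is its full subcategory $C_\infty$.

For locally small $D$, [BHH] defines a pro-object as a functor $G\colon D\to\mathcal S$ that has essentially small values, is left Kan extended from a small full subcategory $D_0$, and has a cofiltered ∞-category of elements. This agrees with the definition in §1, as follows.

A small filtered colimit of corepresentables clearly has the first two properties. Its ∞-category of elements is a filtered colimit of ∞-categories with initial objects, so it is cofiltered.

Conversely, such a $G$ is a colimit of corepresentables, indexed by the opposite of the essentially small ∞-category of elements of $G|_{D_0}$. These elements form a full subcategory of the elements of $G$, and every element of $G$ receives a map from one of them. So this subcategory is cofiltered too.

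## References

- **[AC]** K. Arakawa, B. Cnossen, *Hammock localization via Segal animae*, arXiv:2608.19870.
- **[ACK]** K. Arakawa, D. Carranza, K. Kapulkin, *Derived mapping spaces of ∞-categories*, arXiv:2509.10288.
- **[AM]** M. Artin, B. Mazur, *Étale Homotopy*, Lecture Notes in Math. 100, Springer, 1969.
- **[BHH]** I. Barnea, Y. Harpaz, G. Horel, *Pro-categories in homotopy theory*, Algebr. Geom. Topol. 17 (2017), 567–643; arXiv:1507.01564.
- **[BM]** T. Blom, I. Moerdijk, *Simplicial model structures on pro-categories*, arXiv:2009.07539.
- **[BS]** I. Barnea, T. M. Schlank, *A projective model structure on pro-simplicial sheaves, and the relative étale homotopy type*, Adv. Math. 291 (2016), 784–858.
- **[C1]** D.-C. Cisinski, *Invariance de la K-théorie par équivalences dérivées*, J. K-Theory 6 (2010), 505–546.
- **[C2]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
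- **[DK]** W. G. Dwyer, D. M. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980), 427–440.
- **[EH]** D. A. Edwards, H. M. Hastings, *Čech and Steenrod Homotopy Theories with Applications to Geometric Topology*, Lecture Notes in Math. 542, Springer, 1976.
- **[H]** P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.
- **[I]** D. C. Isaksen, *Strict model structures for pro-categories*, Progr. Math. 215, Birkhäuser, 2004, 179–198.
- **[L]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[Q]** D. G. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967.
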